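\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}

\begin{document}

\title[Uniqueness of Ricci flow]{Uniqueness of Ricci flow with a curvature bound on only one solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Ricci flow with $|\Rm|\le \a t^{-1}$ agrees with every complete Ricci flow from the same metric whose scalar curvature is at most $K(t)$, where $\int_0\sqrt K\,dt<\infty$. The scalar curvature bound can be replaced by an exponential lower bound on the volume form at the final time alone. No non-collapsing is assumed. If the initial metric is attained in the sense of Topping, the integral condition is also necessary. The proof combines a pseudolocality estimate on local coverings with an energy estimate iterated over shrinking balls.
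\end{abstract}

\maketitle

\section{Introduction}

A smooth family of metrics $g(t)$, $t\in[0,T]$, on a connected manifold $M^n$, $n\ge2$, is a Ricci flow from $g_0$ if
\[
\partial_tg(t)=-2\Ric(g(t)),\qquad g(0)=g_0 .
\]
We call it \emph{complete} if every $g(t)$, including $g_0$, is complete. No bound on the curvature is implied.

We are interested in when $g_0$ determines the flow. On closed manifolds it always does, by Hamilton \cite{Ham}. On non-compact manifolds, the bounded curvature solutions of Shi \cite{Shi} are unique in their class by Chen--Zhu \cite{CZ}. Kotschwar \cite{Kot1} found an energy proof which allows some growth of the curvature. Flows constructed from metrics of unbounded curvature, as in \cite{BCW,Hoc,ST1}, typically satisfy $|\Rm|\le\a t^{-1}$. Lee \cite[Theorem 1.1]{Lee} proved that two complete flows from the same metric coincide if \emph{both} satisfy this bound. Versions for singular initial data are in \cite{Flo,FLS}.

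One would like a bound on one solution to exclude all the others. Kotschwar \cite{Kot2} showed that $g=\tilde g$ if $|\Rm(g)|+|\Ric(\tilde g)|\le Ct^{-\gamma}$ with $\gamma<1$. Uniqueness among all complete flows was proved by Chen \cite{Chen} for certain metrics in dimensions two and three, and by Topping \cite{Top3} on all surfaces. After partial results of Cheng--Zhang \cite{ChZh}, Huang--Peng \cite{HP1} recently proved it for a short time in all dimensions, when $g_0$ has Ricci curvature bounded below and positive injectivity radius; see also \cite{HP2}. They deduce the bound $\a t^{-1}$ from pseudolocality and then apply Lee's theorem. This needs non-collapsing, which Lee's theorem itself does not.

Our main result removes the curvature bound on the second solution from Lee's theorem, and adds no assumption on the first. We write $R$ for the scalar curvature and $dV$ for the volume form.

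\begin{thm}\label{thm:main}
Let $g(t)$ and $\tilde g(t)$ be complete Ricci flows on $M\times[0,T]$ with $g(0)=\tilde g(0)=g_0$, and suppose $|\Rm(g(t))|\le\a t^{-1}$ for some $\a>0$. Then $g(t)\equiv\tilde g(t)$ on $M\times[0,T]$ if one of the following holds:
\begin{enumerate}
\item[(a)] $R(\tilde g(t))\le K(t)$ for some $K\ge0$ with $\int_0^T\sqrt{K(t)}\,dt<\infty$;
\item[(b)] $dV_{\tilde g(T)}\ge e^{-b(1+d_{g_0}(p,\cdot))}\,dV_{g(T)}$ for some $p\in M$ and $b>0$.
\end{enumerate}
\end{thm}

The theorems of Lee and of Kotschwar \cite{Kot2} follow from (a) with $K=Ct^{-1}$, while (a) allows $K=Ct^{-\gamma}$ for every $\gamma<2$. Condition (b) involves no curvature and only one time. In case (a) we can weaken the bound on the first solution too.

\begin{thm}\label{thm:general}
Let $g(t)$ and $\tilde g(t)$ be complete Ricci flows on $M\times[0,T]$ with $g(0)=\tilde g(0)$. Suppose that for some $p\in M$,
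\begin{align*}
|\Rm(g(t))|&\le K_1(t)\big(1+d_{g(t)}(p,\cdot)\big)^2,\\
R(\tilde g(t))&\le K_2(t)\big(1+d_{g(t)}(p,\cdot)\big)^2,
\end{align*}
where $K_1,K_2\ge0$, $K_1$ is non-increasing and $\sqrt{K_1},\sqrt{K_2}\in L^1(0,T)$. Then $g(t)\equiv\tilde g(t)$ on $M\times[0,T]$.
\end{thm}

The integral condition is sharp in the following sense. After Topping \cite{Top2}, we say that a complete Ricci flow $(\hat M^n,\hat g(t))$, $t\in(0,T]$, has $(M^n,g_0)$ as \emph{initial condition} if there is an open embedding $\Phi:M\to\hat M$ with $\Phi^*\hat g(t)\to g_0$ in $C^\infty_{loc}$ as $t\to0$.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, and let $K:(0,1]\to(0,\infty)$ be such that $tK(t)$ is non-increasing. The following are equivalent.
\begin{enumerate}
\item $\int_0^1\sqrt{K(t)}\,dt<\infty$.
\item Let $g(t)$ be any complete Ricci flow on $M^n\times[0,T]$, $T\le1$, with $\sup t|\Rm|<\infty$. If a complete Ricci flow $\hat g(t)$, $t\in(0,T]$, has $(M,g(0))$ as initial condition and $R(\hat g(t))\le K(t)$, then $\Phi$ is a diffeomorphism and $\Phi^*\hat g(t)\equiv g(t)$.
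\end{enumerate}
\end{thm}

Our examples are variants of the contracting cusp of \cite{Top2}, whose curvature is of order $t^{-2}$ by Topping--Yin \cite{TY}. They have $\hat M\neq M$. Thus we do not decide whether (a) and (b) can be dropped altogether when both flows are smooth on the same $M\times[0,T]$.

The difficulty is that pseudolocality fails on collapsed manifolds. A thin cigar soliton is almost flat far from its tip, yet the tip arrives there quickly, since it travels at speed $\sqrt{\max R}$. We show that on any complete Ricci flow, $\sqrt{R_+}$ bounds the speed of each point, up to an error integrable in time. The computation is a variant of the Laplacian estimate of Bamler--Zhang \cite{BZ}. A similar square is completed in \cite{HP1}, and distance distortion under bounded scalar curvature is also studied in \cite{Hua,DD}.

The speed bound confines $\mathcal L$-geodesics to a ball, where the covering of Cheeger--Fukaya--Gromov \cite{CFG} undoes the collapse. For the use of local coverings with pseudolocality, compare \cite{HKRX}. On the covering we estimate the reduced volume by the logarithmic Sobolev inequality, an idea of Cheng--Zhang \cite{ChZh}. This bounds the curvature of $\tilde g$ for a short time wherever $\tilde g$ is close to $g$. A weighted form of Kotschwar's energy \cite{Kot1} then restores the closeness on a smaller ball, and we iterate in the manner of \cite{Hoc,ST1,Lee}. The total loss of radius is comparable to $\int(\sqrt{|\Rm(g)|}+\sqrt{R_+(\tilde g)})\,dt$. No gauge is fixed.

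For Shi's solutions we get the following. Compare \cite{Kot2}, where the Ricci curvature of $\tilde g$ is controlled.

\begin{cor}\label{cor:shi}
Let $g(t)$ be a complete Ricci flow from $g_0$ with bounded curvature on $M\times[0,T]$. A complete Ricci flow $\tilde g(t)$, $t\in[0,T]$, from $g_0$ equals $g(t)$ if its scalar curvature is bounded above, or if $\tilde g(T)\ge a\,g_0$ for some $a>0$.
\end{cor}

Section~\ref{sec:pre} contains the speed bound and other preliminaries. Section~\ref{sec:pseudo} proves the pseudolocality estimate, and Section~\ref{sec:local} a quantitative local comparison of two flows. The results above are proved in Section~\ref{sec:unique}.

\section{Some preliminaries on Ricci flows}\label{sec:pre}

We write $d_t$ and $B_t$ for the distance and the balls of $g(t)$, and put $\Box=\partial_t-\Delta_{g(t)}$ and $R_+=\max\{R,0\}$. Unless we say otherwise, $C$ denotes constants depending only on $n$. We fix a smooth non-increasing function $\phi$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$.

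\subsection{The heat equation on a complete Ricci flow}

For a complete Ricci flow, the sets $\{(x,t):d_t(p,x)\le L\}$ are compact. Indeed, for $t$ near $t_0$ the metrics $g(t)$ and $g(t_0)$ are uniformly close on the compact set $\overline{B_{t_0}(p,2L)}$, which therefore contains $\overline{B_t(p,L)}$.

By \cite[Lemma 8.3]{Per}, if $\Ric\le(n-1)k$ on $B_t(p,r)$ with $k\geq 0$, then
\begin{equation}\label{eq:per}
\Box\, d_t(p,\cdot)\ge-(n-1)(kr+r^{-1})\quad\text{outside }B_t(p,r)
\end{equation}
in the barrier sense. As usual, we may treat cutoff functions built from $d_t$ as smooth in the maximum principle. If a tensor $Y$ satisfies $\Box|Y|^2\le-2|\nabla Y|^2+G$, then by Cauchy--Schwarz
\begin{equation}\label{eq:cut}
\Box(\eta^2|Y|^2)\le\eta^2G+\big(2\eta\Box\eta+6|\nabla\eta|^2\big)|Y|^2 .
\end{equation}

\begin{lma}\label{lma:heat}
Let $g(t)$ be a complete Ricci flow on $M\times[0,T]$. Then $R\ge-n/t$. For each $u_0\in C_c^\infty(M)$ with $|\nabla u_0|_{g(0)}\le1$, there is a smooth solution of $\Box u=0$, $u(\cdot,0)=u_0$, such that
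\[
|\nabla u|\le1,\qquad|\partial_tu|^2\le2\Big(R+\frac nt\Big).
\]
\end{lma}

The first assertion is a weak form of an estimate of Chen \cite{Chen}.

\begin{proof}
A Dirichlet exhaustion gives a bounded solution $u$, smooth up to $t=0$. Let $\eta=\phi(d_t(p,\cdot)/L)$ with $L\geq 1$. The curvature is bounded on $\{d_t(p,\cdot)\le1\}$. So \eqref{eq:per} gives $|\nabla\eta|^2\le\theta$ and $\Box\eta\le\theta$, where $\theta\to0$ as $L\to\infty$.

We have $\Box|\nabla u|^2=-2|\nabla^2u|^2$ and $\Box u^2=-2|\nabla u|^2$. By \eqref{eq:cut}, the function $\eta^2|\nabla u|^2+4\theta u^2$ is a subsolution, so it is at most $1+4\theta\sup u^2$. Letting $L\to\infty$ gives $|\nabla u|\le1$.

For $\lambda\in\mathbb R$ put $Q=2(R+\lambda\Delta u)+\lambda^2(1-|\nabla u|^2)$. Since $\Box R=2|\Ric|^2$ and $\Box\Delta u=2\langle\Ric,\nabla^2u\rangle$,
\[
\Box Q=2|\Ric|^2+2|\Ric+\lambda\nabla^2u|^2\ge\tfrac2n(R+\lambda\Delta u)^2 .
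\]
Where $Q<0$ we have $2(R+\lambda\Delta u)\le Q<0$, and so $\Box Q\ge Q^2/2n$. At a negative minimum of $t\eta^2Q$, therefore,
\[
0\ge\eta^2Q+\frac{t\eta^2Q^2}{2n}+tQ\big(2\eta\Box\eta+6|\nabla\eta|^2\big).
\]
Hence $t\eta^2Q\ge-2n(1+8\theta T)$ everywhere. Letting $L\to\infty$ gives $\lambda^2+2\lambda\Delta u+2(R+n/t)\ge0$ for all $\lambda$. This says that $(\Delta u)^2\le2(R+n/t)$.
\end{proof}

\subsection{Distance distortion under a scalar curvature bound}

Put
\[
\sigma(y,t)=\int_0^t\sqrt{2R_+(y,s)}\,ds+\sqrt{8nt}.
\]
The solution in Lemma~\ref{lma:heat} satisfies
\begin{equation}\label{eq:speed}
|u(y,t)-u_0(y)|\le\sigma(y,t).
\end{equation}

\begin{lma}\label{lma:dist}
On a complete Ricci flow, for all $x,y\in M$ and $t\in[0,T]$,
\[
d_0(x,y)\le d_t(x,y)+\sigma(x,t)+\sigma(y,t).
\]
\end{lma}

\begin{proof}
By \eqref{eq:speed} and $|\nabla u|\le1$, the right side is at least $u_0(x)-u_0(y)$. Let $u_0$ tend uniformly to $(d_0(x,y)-d_0(x,\cdot))_+$.
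\end{proof}

\subsection{Two known local results}

\begin{lma}\label{lma:cover}
There are $\Lambda_0(n)\ge20$ and $\iota(n)>0$ with the following property. If $(M,g)$ is complete and $|\Rm|\le\Lambda_0^{-2}$ on $B(x,\Lambda_0)$, then $B(x,10)$ has a Riemannian covering whose injectivity radius is at least $\iota$ at all points over $B(x,9)$.
\end{lma}

\begin{proof}
Rescale so that $|\Rm|\le1$ on $B(x,1)$. A conformal change near the boundary \cite[Corollary IV.1.2]{Hoc} gives a complete metric with $|\Rm|\le C$ which equals $g$ on $B(x,1/2)$. We apply \cite[Theorem 1.3]{CFG} to it. This gives $\rho_0(n)>0$ and a metric $g'$ within a factor $2$ of it, with $|\Rm(g')|\le C$, such that a neighbourhood of $x$ containing $B_{g'}(x,\rho_0)$ has a normal covering with injectivity radius at least $\rho_0$ at the points over $x$. So small $g$-balls about these points have a definite volume ratio. By \cite{CGT}, the injectivity radius of the lift of $g$ is bounded below over a ball about $x$ of definite size. Now scale back.
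\end{proof}

\begin{lma}[Theorem 3.1 in \cite{Chen}]\label{lma:chen}
Let $g(t)$, $t\in[0,S]$, be a complete Ricci flow. If $|\Rm|\le1$ on $B_0(x,1)$ at time $0$, and $|\Rm|\le t^{-1}$ on $B_t(x,1)$ at each time $t>0$, then $|\Rm|(x,t)\le C$ for all $t\in[0,S]$.
\end{lma}

\section{Pseudolocality without non-collapsing}\label{sec:pseudo}

\begin{prop}\label{prop:pseudo}
There are $\e(n)>0$ and $C_1(n)\geq 1$ with the following property. Let $g(t)$ be a complete Ricci flow on $M\times[0,S]$ with $S\le\e r^2$. Suppose that for all $y\in B_0(x,r)$,
\[
|\Rm|(y,0)\le r^{-2},\qquad\int_0^S\sqrt{R_+(y,t)}\,dt\le\e r .
\]
Then $|\Rm|(x,t)\le C_1r^{-2}$ for all $t\in[0,S]$.
\end{prop}

\begin{proof}
Scale so that $r=\Lambda_0$. We write $o(1)$ for quantities which tend to $0$ with $\e$, uniformly over all such flows. Apply Lemma~\ref{lma:heat} with $u_0$ within $\e$ of $(10-d_0(x,\cdot))_+$. Let $w$ be the restriction of $10-u$ to $B_0(x,10)\times[0,S]$. By \eqref{eq:speed},
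\begin{equation}\label{eq:w}
\begin{gathered}
\Box w=0,\qquad|\nabla w|\le1,\qquad|\partial_tw|^2\le2(R+n/t),\\
w=d_0(x,\cdot)+o(1).
\end{gathered}
\end{equation}
So $\eta=\phi(2w-16)$ has compact support, and $|\nabla\eta|+|\Box\eta|\le C$. Since $\Box R\ge\frac2nR^2$, the maximum principle applied to $\eta^2R$ gives
\begin{equation}\label{eq:Rlow}
R\ge-C\quad\text{on }B_0(x,8)\times[0,S].
\end{equation}

Lift the flow and $w$ to the covering given by Lemma~\ref{lma:cover} for $g(0)$. Let $N$ be the part over $B_0(x,8)$. Fix $y\in N$ over $B_0(x,4)$, and fix $t\in(0,S]$. For $\tau\le t$ and a path $\gamma:[0,\tau]\to N$ with $\gamma(0)=y$, let
\[
\mathcal L(\gamma)=\int_0^\tau\sqrt s\,\big(R(\gamma(s),t-s)+|\gamma'(s)|^2_{g(t-s)}\big)\,ds .
\]
Let $\ell(z,\tau)$ be the infimum of $\mathcal L(\gamma)/2\sqrt\tau$ over such paths ending at $z$.

\begin{claim}\label{claim:conf}
If $\e$ is small, all paths with $2\sqrt\tau\mathcal L(\gamma)\le1$ lie in one compact subset of $N$, which lies over $B_0(x,6)$.
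\end{claim}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:Rlow},
\[
\int_0^\tau\sqrt{|\gamma'|^2+R_+}\,ds\le\big(2\sqrt\tau\mathcal L(\gamma)+C\tau^2\big)^{1/2}\le1+o(1).
\]
By \eqref{eq:w}, $w(\gamma(s),t-s)$ varies by at most
\[
\int_0^\tau\big(|\gamma'|+\sqrt{2R_+}\big)\,ds+\sqrt{8nt}\le\sqrt3+o(1).
\]
So $\gamma$ stays over $\overline{B_0(x,5.9)}$. On this compact set all the metrics $g(s)$ are uniformly equivalent, with a constant depending on the flow. Hence the paths also have uniformly bounded $g(0)$-length.
\end{proof}

So for each point of the open set $\{4\tau\ell<1\}$, minimizing $\mathcal L$-geodesics exist and stay in a fixed compact set. The results of \cite[Section 7]{Per} then hold on this set, because their proofs use only the geometry near the minimizers; see \cite{Ye} and \cite[Section 3]{ChZh}. We need three of them.
\begin{enumerate}
\item[(L1)] The function $\ell$ is locally Lipschitz. For each $\tau$, in the sense of distributions, $2\Delta\ell-|\nabla\ell|^2+R+(\ell-n)/\tau\le0$.
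\item[(L2)] $\min\ell(\cdot,\tau)\le n/2$. Here we use $2nt<1$, so that the minimum stays in the set $\{4\tau\ell<1\}$.
\item[(L3)] Let $\gamma_v$ be the $\mathcal L$-geodesic with $\sqrt s\gamma_v'(s)\to v$ as $s\to0$. Let $J(v,\tau)$ be the Jacobian of $v\mapsto\gamma_v(\tau)$ multiplied by $(4\pi\tau)^{-n/2}e^{-\ell}$. While $\gamma_v$ minimizes, $J$ is non-increasing in $\tau$ and $J\le\pi^{-n/2}e^{-|v|^2}$.
\end{enumerate}
Let $\mathcal D\subset T_yN$ be the set of $v$ for which $\gamma_v$ minimizes on $[0,t]$ and ends in $\{4t\ell(\cdot,t)<1\}$. Then
\begin{equation}\label{eq:V}
\mathcal V:=\int_{\{4t\ell(\cdot,t)<1\}}(4\pi t)^{-n/2}e^{-\ell(\cdot,t)}\,dV_{g(0)}\le\int_{\mathcal D}J(v,t)\,dv\le1 .
\end{equation}

\begin{claim}\label{claim:vol}
$\mathcal V\ge1-o(1)$, uniformly in $(y,t)$.
\end{claim}

\begin{proof}
Take any sequence of flows and base points with $\e\to0$, and use the metric $t^{-1}g(0)$ on $N$. Write $\ell=\ell(\cdot,t)$ and put
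\[
f=\big(e^{-\ell/2}-e^{-1/(10t)}\big)_+ .
\]
This is a Lipschitz function with compact support in $\{4t\ell<1\}$, and $f\le1+o(1)$ by \eqref{eq:Rlow}. By (L1), $4\Delta e^{-\ell/2}\ge(R+\ell-n)e^{-\ell/2}$. Here $R=o(1)$. Kato's inequality and the uniform continuity of $s\log s$ on $[0,2]$ give
\[
4\Delta f\ge-(n+\log f^2)f-o(1)\quad\text{on }N .
\]
In particular $\Delta f\ge-C$. By (L2), there is a point $z$ over $B_0(x,6)$ with $f(z)\ge\frac12e^{-n/4}$. By Lemma~\ref{lma:cover}, the metrics converge locally uniformly to the Euclidean metric on $\mathbb R^n$, in normal coordinates at $z$.

By Caccioppoli's inequality, a subsequence of the functions $f$ converges weakly in $W^{1,2}_{loc}$ and almost everywhere. The limit $F$ satisfies $0\le F\le1$ and $4\Delta F\ge-(n+\log F^2)F$. The mean value inequality $f(z)\le C\fint_{B(z,s)}f+Cs^2$, with $s$ small and fixed, shows that $F\not\equiv0$. By Fatou's lemma,
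\[
0<\mathfrak m:=(4\pi)^{-n/2}\int F^2\le\liminf\mathcal V\le1 .
\]
Test the inequality for $F$ with $\phi(|\cdot|/L)^2F$ and let $L\to\infty$. Since $\log F^2\le0$, we find that $|\nabla F|^2$ and $F^2\log F^2$ are integrable, and
\[
W:=(4\pi)^{-n/2}\int\big(4|\nabla F|^2-F^2\log F^2-nF^2\big)\le0 .
\]
The Euclidean logarithmic Sobolev inequality says $W+\mathfrak m\log\mathfrak m\ge0$. Hence $\mathfrak m=1$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:curv}
If $\e$ is small, then $|\Rm|\le t^{-1}$ on $\{w\le2\}$.
\end{claim}

\begin{proof}
Suppose this fails along a sequence with $\e\to0$. Let $\lambda=\e^{-1/4}$. On the compact set $\{w\le3\}\subset B_0(x,4)\times[0,S]$ put
\[
\zeta=\min\{\sqrt t,\,(3-w)/\lambda\}.
\]
On $\{w\le2\}$ we have $\zeta=\sqrt t$, so the maximum of $\zeta^2|\Rm|$ exceeds $1$. Let it be attained at $(y,t)$. Put $Q=|\Rm|(y,t)$ and $\zeta_0=\zeta(y,t)>Q^{-1/2}$.

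Where $\zeta\ge\zeta_0/2$ we have $|\Rm|\le4Q$, and hence $|\partial_tw|\le C\sqrt Q$. On $B_t(y,\frac\lambda4Q^{-1/2})$ we have $3-w(\cdot,t)\ge\frac34\lambda\zeta_0$. Follow each point of this ball backwards for time $1/2Q\le t/2$. As long as $\zeta\ge\zeta_0/2$, the function $w$ changes by at most $C\zeta_0<\frac14\lambda\zeta_0$. So $\zeta\ge\zeta_0/2$ throughout.

Rescale so that $Q=1$; then $t>1$. Lift $y$ to $N$. The ball $B_t(y,\lambda/4)$ is relatively compact in $N$, and $|\Rm|\le4$ on $B_t(y,\lambda/4)\times[t-\frac12,t]$. Fix $k\ge1$. By Shi's estimates \cite{Shi} and the $\mathcal L$-geodesic equation, for small $\e$ the curves $\gamma_v|_{[0,1/4]}$ with $|v|\le k$ stay in $B_t(y,Ck)$ and have $\mathcal L$-length at most $Ck^2$.

The map $v\mapsto\gamma_v(1/4)$ is injective on $\mathcal D$, since these geodesics minimize beyond $1/4$. Let $E_k$ be the image of $\mathcal D\cap\{|v|\le k\}$. By (L3), \eqref{eq:V} and Claim~\ref{claim:vol},
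\begin{equation}\label{eq:Ek}
\int_{E_k}\pi^{-n/2}e^{-\ell(\cdot,1/4)}\,dV_{g(t-1/4)}\ge1-o(1)-\int_{|v|>k}\pi^{-n/2}e^{-|v|^2}dv .
\end{equation}
As $\ell\ge-o(1)$, one large value of $k$ gives a uniform lower bound on the volume of a ball of fixed radius about $y$. By \cite{CGT} and Hamilton's compactness theorem \cite{Ham2}, a subsequence of the flows pointed at $(y,t)$ converges smoothly. The limit is a complete flow on $(-\frac12,0]$ with $|\Rm|\le4$, and $|\Rm|=1$ at the base point.

The curves $\gamma_v|_{[0,1/4]}$, transplanted to the limit, are competitors for its reduced distance. Letting $\e\to0$ and then $k\to\infty$ in \eqref{eq:Ek}, we see that the limit has reduced volume $1$ at $\tau=1/4$. A complete flow of bounded curvature with reduced volume $1$ is flat; see \cite{Per,Ye} or \cite[Section 3]{ChZh}. This is a contradiction.
\end{proof}

By \eqref{eq:w}, the connected set $B_t(x,1)$ lies in $\{w(\cdot,t)\le2\}$. The proposition now follows from Claim~\ref{claim:curv} and Lemma~\ref{lma:chen}.
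\end{proof}

The proposition can be applied repeatedly without losing the factor $C_1$ each time.

\begin{cor}\label{cor:iter}
There is $\e_1(n)>0$ with the following property. Let $g(t)$ be a complete Ricci flow on $M\times[0,S]$ with $S\le\e_1r^2$, and let $m\ge1$ be an integer. Suppose that $|\Rm(g(0))|\le r^{-2}$ on $B=B_0(x,8mr)$. Suppose also that $[0,S]$ can be cut into $m$ intervals $I$ such that $\int_I\sqrt{R_+(y,t)}\,dt\le\e_1r$ for all $y\in B$. Then $|\Rm|(x,t)\le2r^{-2}$ for all $t\in[0,S]$.
\end{cor}

\begin{proof}
Let $r=1$. Let $0=s_0\le\dots\le s_m=S$ be the partition, and put $U_k=\{d_0(x,\cdot)\le8(m-k)\}$. We show by induction that
\[
|\Rm|^2\le1+C_2t\quad\text{on }U_k\times[0,s_k].
\]
Here $C_2(n)$ is determined below, and $\e_1$ is then chosen small, with $C_2\e_1\le1$.

Assume this for some $k<m$, and let $z\in U_{k+1}$. For $y\in B_0(z,6)$ we have $B_{s_k}(y,\frac12)\subset B_0(y,1)\subset U_k$. Proposition~\ref{prop:pseudo}, applied from time $s_k$ with radius $\frac12$, gives $|\Rm|\le4C_1$ on $B_0(z,6)\times[0,s_{k+1}]$. So $B_t(z,1)\subset B_0(z,2)$ for $t\le s_{k+1}$.

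Let $\eta=\phi(2d_t(z,\cdot))$. We have $\Box|\Rm|^2\le-2|\nabla\Rm|^2+C|\Rm|^3$. So \eqref{eq:per} and \eqref{eq:cut} give $\Box(\eta^2|\Rm|^2)\le C_2(n)$. The maximum principle on $[s_k,s_{k+1}]$ gives $|\Rm|^2(z,t)\le1+C_2s_k+C_2(t-s_k)$, as required.
\end{proof}

\section{Local comparison of two Ricci flows}\label{sec:local}

In this section $g(t)$ and $\tilde g(t)$ are complete Ricci flows on $M$. Balls, distances and norms refer to $g$ unless marked, and a tilde marks quantities of $\tilde g$. As in \cite{Kot1}, let
\[
h=\tilde g-g,\qquad A=\tilde\Gamma-\Gamma,\qquad P=\widetilde\Rm-\Rm ,
\]
where the curvature tensors have type $(1,3)$. Put $e_r=|h|^2+r^2|A|^2+r^4|P|^2$. Fix $\delta(n)\in(0,1)$ so that $e_1\le\delta$ and $|\Rm|\le1$ imply $\frac12g\le\tilde g\le2g$ and $|\widetilde\Rm|_{\tilde g}\le4$. We measure closeness at scale $r$ by
\[
\mathcal E_r(x,t)=\big(\delta^{-1}e_r(x,t)\big)^{(n+2)/2}+\fint_{B_t(x,r)}e_r\,dV_{g(t)} .
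\]
We also fix $c=\min\{\e_1/4,\,1/(100n)\}$.

\subsection{One time step}

\begin{lma}\label{lma:step}
For each $L_1\ge1$ there is $\Lambda(n,L_1)$ with the following property. Let $0<S\le cr^2$, let $m\ge1$ be an integer, let $D\ge\Lambda m$, and put $B=B_0(x,Dr)$. Suppose that
\begin{enumerate}
\item[(i)] $|\Rm|\le r^{-2}$ and $|\nabla\Rm|\le L_1r^{-3}$ on $B\times[0,S]$;
\item[(ii)] $\mathcal E_r(y,0)\le\exp\big(d_0(x,y)/r-D\big)$ for all $y\in B$;
\item[(iii)] $[0,S]$ can be cut into $m$ intervals $I$ with $\int_I\sqrt{\tilde R_+(y,t)}\,dt\le cr$ for all $y\in B$.
\end{enumerate}
Then $|h|^{n+2}(x,S)\le e^{\Lambda m-D}$. If $S=cr^2$, then also $\mathcal E_{r'}(x,S)\le e^{\Lambda m-D}$ for all $r'\in[r,2r]$.
\end{lma}

\begin{proof}
Let $r=1$ and $\Lambda\ge19$. Here $C$ may depend on $L_1$. Put $L=D-9m\ge10$ and $B'=B_0(x,L)$.

By (ii), $e_1(\cdot,0)\le\delta$ on $B$. Corollary~\ref{cor:iter}, applied to $\tilde g$ with radius $\frac12$, gives $|\widetilde\Rm|_{\tilde g}\le8$ on $B_0(x,D-6m)\times[0,S]$. So on $B'$ all the metrics $g(t),\tilde g(t)$ are uniformly equivalent. Shi's local estimates give
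\begin{equation}\label{eq:shi}
|\nabla^k\Rm|+|\tilde\nabla^k\widetilde\Rm|\le Ct^{-k/2}\quad\text{on }B'\times(0,S],\quad k=1,2 .
\end{equation}
Integrating $|\partial_tA|\le Ct^{-1/2}$, we get $e_1\le C$ on $B'\times[0,S]$.

Define
\begin{align*}
X&=\tilde\nabla\widetilde\Rm-\nabla\Rm=\tilde\nabla P+A*\Rm,\\
U^i&=\tilde g^{ij}\tilde\nabla_j\Rm-g^{ij}\nabla_j\Rm .
\end{align*}
Then $\tilde\Delta\Rm-\Delta\Rm=\tilde\nabla_iU^i+A*\nabla\Rm$. Subtract the evolution equations of the metrics, the connections and the curvatures. Using (i), we obtain on $B'\times[0,S]$
\begin{gather}
|\partial_th|+|\partial_tA|\le C(|h|+|P|+|X|),\label{eq:ode}\\
|\partial_tP-\tilde\Delta P-\tilde\nabla_iU^i|+|U|\le C\sqrt{e_1}.\label{eq:pde}
\end{gather}

Let $d=d_0(x,\cdot)$ and $\chi=(e^{-nd}-e^{-nL})_+$, and put
\[
\mathcal I(t)=\int\chi^2\big(|h|_{\tilde g}^2+|A|_{\tilde g}^2+|P|_{\tilde g}^2\big)\,dV_{\tilde g(t)} .
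\]
Let $V=\Vol_{g(0)}B_0(x,1)$. By Bishop--Gromov, $\Vol_{g(0)}B_0(x,s)\le Ce^{(n-1)s}V$ for $s\le D$. Also $|\nabla\chi|\le C(\chi+e^{-nL})$. We differentiate $\mathcal I$, use \eqref{eq:ode} and \eqref{eq:pde}, and integrate by parts. This gives
\begin{align*}
\mathcal I'+\int\chi^2|\tilde\nabla P|_{\tilde g}^2\,dV_{\tilde g}
&\le C\int_{B'}(\chi^2+|\nabla\chi|^2)\,e_1\,dV_{\tilde g}\\
&\le C\mathcal I+Ce^{-L}V .
\end{align*}
Cover $B'$ by the unit balls about a maximal $1$-separated subset of $B'$. These have bounded overlap, so (ii) gives
\[
\mathcal I(0)\le Ce^{-D}\int_Be^{(1-2n)d}\,dV_{g(0)}\le Ce^{-D}V .
\]
On $B''=B_0(x,4)$ we have $\chi\ge1/C$. By Gronwall's inequality,
\begin{equation}\label{eq:L2}
\sup_{t\le S}\int_{B''}e_1+\int_0^S\!\!\int_{B''}|X|^2\le Ce^{-L}V .
\end{equation}
Since $B_0(x,\frac12)\subset B_S(x,r')\subset B''$, the averaged term of $\mathcal E_{r'}(x,S)$ is at most $Ce^{-L}$.

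We turn to the pointwise term. Suppose $f\ge0$ satisfies $f+|\nabla f|\le C/t$ on $B''$. Then $f\ge f(x)/2$ on the ball of radius $tf(x)/2C$ about $x$. By Bishop--Gromov,
\begin{equation}\label{eq:interp}
f(x)^{n+2}\le Ct^{-n}V^{-1}\int_{B''}f^2 .
\end{equation}
By \eqref{eq:shi} and $|A|\le C$, this applies to $f=|P|$ and to $f=|X|$ at each time $t\in(0,S]$. The function $t^{-n/(n+1)}$ is integrable. So H\"older's inequality and \eqref{eq:L2} give
\[
\int_0^S(|P|+|X|)(x,t)\,dt\le Ce^{-L/(n+2)} .
\]
Now \eqref{eq:ode}, and (ii) at $y=x$, give $(|h|+|A|)(x,S)\le Ce^{-L/(n+2)}$. If $S=c$, then \eqref{eq:L2} and \eqref{eq:interp} give the same bound for $|P|(x,S)$.

So both quantities in the statement are at most $Ce^{9m-D}$. Take $\Lambda\ge9+\log C$.
\end{proof}

\subsection{Iteration}

\begin{thm}\label{thm:local}
There are constants $C_3(n)$ and $C_4(n,\a)$ with the following property. Let $g(t)$ and $\tilde g(t)$ be complete Ricci flows on $M\times[0,T]$ with $g(0)=\tilde g(0)$ on $B_0(p,2\rho)$. Let $\kappa(t)\ge t^{-1/2}$ be non-increasing. Assume one of the following.
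\begin{enumerate}
\item[(A)] For all $t\in(0,T]$ we have $|\Rm|\le\kappa(t)^2$ and $\tilde R\le v(t)^2$ on $B_t(p,2\rho)$, where $v\ge0$ and $\rho\ge C_3\int_0^T(\kappa+v)\,dt$.
\item[(B)] We have $|\Rm|\le\kappa(t)^2=\a t^{-1}$ on $M$, and $dV_{\tilde g(T)}\ge e^{-\b}dV_{g(T)}$ on $B_0(p,\rho)$, where $\b\ge0$ and $\rho\ge C_4(1+\b)\sqrt T$.
\end{enumerate}
Then
\[
|\tilde g-g|(p,T)\le\exp\Big(-\frac{\rho\,\kappa(T)}{2n+4}\Big).
\]
\end{thm}

\begin{proof}
Choose $0<r_0\le\min\{\rho,1/\kappa(T)\}$ so that $|\Rm|+\tilde R_+\le r_0^{-2}$ and $|\nabla\Rm|\le r_0^{-3}$ on the compact set $\{d_t(p,\cdot)\le2\rho\}$. No estimate below depends on $r_0$. Put $\bar r(t)=\max\{r_0,1/\kappa(t)\}$ and $t_0=0$, and define
\[
t_{j+1}=\min\{t_j+cr_j^2,\,T\},\qquad r_{j+1}=\min\{2r_j,\,\bar r(t_{j+1})\}.
\]
We stop at the first $J$ with $t_J=T$. Then $r_j\le r_{j+1}\le2r_j$ and $r_j\le1/\kappa(T)\le\sqrt T$. Moreover
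\begin{equation}\label{eq:rj}
|\Rm|\le r_j^{-2}\quad\text{on }B_t(p,2\rho)\text{ for }t\ge t_j .
\end{equation}
In case (A) let
\[
m_j=1+\Big\lfloor\frac1{cr_j}\int_{t_j}^{t_{j+1}}v\,dt\Big\rfloor .
\]
In case (B), where $\a\ge1$, let $m_0=1$, and for $j\ge1$ let
\[
m_j=\lceil\Theta_j/c\rceil,\qquad\Theta_j=n+\b+2n^2\a\log(T/t_j).
\]
Let $L_1(n)$ be the constant in \eqref{eq:grad} below, and let $\Lambda=\Lambda(n,L_1)$ be as in Lemma~\ref{lma:step}. Define
\[
\rho_0=\rho,\qquad\rho_{j+1}=\rho_j-(\Lambda m_j+2)r_j,\qquad\Omega_j=B_{t_j}(p,\rho_j).
\]

\begin{claim}
If $C_3$ and $C_4$ are large, then $\rho_J\ge\rho/2$.
\end{claim}

\begin{proof}
We must bound $\sum_{j<J}m_jr_j$. In case (A), this is at most $\sum_{j<J}r_j+c^{-1}\int_0^Tv$. The terms with $j=0$ or $r_j=2r_{j-1}$ grow at least geometrically. So they add up to at most $2\sqrt T\le\int_0^T\kappa$. For every other $j<J$ we have $r_j\ge1/\kappa(t_j)$, and so
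\[
r_j\le\kappa(t_j)r_j^2\le4\kappa(t_j)r_{j-1}^2\le\frac4c\int_{t_{j-1}}^{t_j}\kappa\,dt .
\]
Hence $\sum m_jr_j\le C\int_0^T(\kappa+v)$.

In case (B) we have $\frac c4r_j^2\le t_j\le\a r_j^2$ for $1\le j<J$. The first inequality is clear, and so is the second if $r_j=\bar r(t_j)$. If $r_j=2r_{j-1}$, then by induction $t_j\le(\a+c)r_{j-1}^2\le\a r_j^2$. Thus $t_{j+1}\ge(1+c/\a)t_j$ for $j+1<J$, and
\begin{align*}
\sum_{j<J}m_jr_j&\le\sqrt T+C(n,\a)\sum_{1\le j<J}\Big(1+\b+\log\frac T{t_j}\Big)\sqrt{t_j}\\
&\le C(n,\a)(1+\b)\sqrt T.\qedhere
\end{align*}
\end{proof}

Next we record the geometry of $g$ during the step $[t_j,t_{j+1}]$, where $j<J$. As long as $\overline{\Omega_j}\subset B_t(p,2\rho)$, the bound \eqref{eq:rj} gives $g(t)\le2g(t_j)$ on $\overline{\Omega_j}$, so that $d_t(p,\cdot)\le\sqrt2\rho$ there. Hence this inclusion, and the bound $|\Rm|\le r_j^{-2}$ on $\overline{\Omega_j}$, hold during the whole step. Lemma~\ref{lma:dist} and $c\le1/(100n)$ give
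\begin{equation}\label{eq:shrink}
d_{t_j}(p,x)\le d_{t_{j+1}}(p,x)+r_j\quad\text{for }x\in\overline{\Omega_j}.
\end{equation}
So the connected set $\Omega_{j+1}$ misses $\partial\Omega_j$, and $\Omega_{j+1}\subset\Omega_j$. For $j\ge1$ it follows that $|\Rm|\le4r_j^{-2}$ on $\Omega_j\times[t_j-\frac c4r_j^2,t_{j+1}]$. By Shi's estimate, there is $L_1(n)\ge1$ with
\begin{equation}\label{eq:grad}
|\nabla\Rm|\le L_1r_j^{-3}\quad\text{on }B_{t_j}(p,\rho_j-r_j)\times[t_j,t_{j+1}].
\end{equation}
For $j=0$ this holds by the choice of $r_0$.

Put $D_j(x)=(\rho_j-d_{t_j}(p,x))/r_j$. We prove by induction that for $j<J$,
\begin{equation}\label{eq:ind}
\mathcal E_{r_j}(x,t_j)\le e^{-D_j(x)}\quad\text{for all }x\in\Omega_j .
\end{equation}
For $j=0$ the left side vanishes. Assume \eqref{eq:ind} for some $j<J$.

\begin{claim}
The interval $[t_j,t_{j+1}]$ can be cut into $m_j$ intervals $I$ such that $\int_I\sqrt{\tilde R_+(y,t)}\,dt\le cr_j$ for all $y\in\Omega_j$.
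\end{claim}

\begin{proof}
In case (A), choose intervals over which $v$ has equal integrals. In case (B) with $j=0$, use $\tilde R_+\le r_0^{-2}$. In case (B) with $j\ge1$, we have $\tilde g(t_j)\le2g(t_j)$ on $\Omega_j$ by \eqref{eq:ind}. Since $\Omega_j\subset\Omega_0$ and $R\le n^2\a/t$, at each $y\in\Omega_j$
\[
\int_{t_j}^T\tilde R\,dt=\log\frac{dV_{\tilde g(t_j)}}{dV_{\tilde g(T)}}\le n+\b+\log\frac{dV_{g(t_j)}}{dV_{g(T)}}\le n+\b+n^2\a\log\frac T{t_j}.
\]
As $\tilde R\ge-n/t$, this gives $\int_{t_j}^T\tilde R_+\,dt\le\Theta_j$. Choose intervals of equal length. By Cauchy--Schwarz, $\int_I\sqrt{\tilde R_+}\,dt\le(\Theta_jcr_j^2/m_j)^{1/2}\le cr_j$.
\end{proof}

Let $x\in\Omega_{j+1}$ and $D=D_j(x)-1$. By \eqref{eq:shrink},
\[
D-\Lambda m_j\ge\frac{\rho_{j+1}-d_{t_{j+1}}(p,x)}{r_j}\ge D_{j+1}(x)>0 .
\]
The ball $B_{t_j}(x,Dr_j)$ lies in $B_{t_j}(p,\rho_j-r_j)$, and on it $D_j(y)\ge D-d_{t_j}(x,y)/r_j$. So Lemma~\ref{lma:step} applies from time $t_j$, with $r=r_j$, $r'=r_{j+1}$ and $m=m_j$. If $j+1<J$, it gives \eqref{eq:ind} for $j+1$. If $j+1=J$, we take $x=p$ and get
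\[
|h|^{n+2}(p,T)\le e^{-\rho_J/r_J}\le e^{-\rho\kappa(T)/2}.\qedhere
\]
\end{proof}

\section{Uniqueness of Ricci flows}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The hypotheses still hold if we restart the flows at a later time up to which they agree. By continuity, it is enough to prove that they agree for a short time. Choose $T'>0$ with $6C_3\int_0^{T'}(\sqrt{K_1}+\sqrt{K_2})\,dt\le1$.

Fix $q\in M$. For large $\rho$ we have $1+d_t(p,\cdot)\le3\rho$ on $B_t(q,2\rho)$ for all $t$. Put $\kappa=3\rho\sqrt{K_1}+t^{-1/2}$ and $v=3\rho\sqrt{K_2}$. Then for large $\rho$,
\[
C_3\int_0^{T'}(\kappa+v)\,dt\le\frac\rho2+2C_3\sqrt{T'}\le\rho .
\]
Apply Theorem~\ref{thm:local}(A) at $q$ on $[0,t]$, for $t\le T'$, and let $\rho\to\infty$. This gives $\tilde g(t)=g(t)$ at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (a) is contained in Theorem~\ref{thm:general}. In case (b) we may take $\a\ge1$. By Lemma~\ref{lma:dist}, $d_0\le d_t+C(n,\a)\sqrt T$. So the hypotheses still hold, with a larger $b$, if we restart at a later time. Again it is enough to prove agreement for a short time.

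Since $\tilde R\ge-n/t$ and $R\le n^2\a/t$, for each $t\in(0,T]$ we have
\begin{align*}
\log\frac{dV_{\tilde g(t)}}{dV_{g(t)}}&=\log\frac{dV_{\tilde g(T)}}{dV_{g(T)}}+\int_t^T(\tilde R-R)\,ds\\
&\ge-b\big(1+d_0(p,\cdot)\big)-2n^2\a\log\frac Tt .
\end{align*}
Fix $q\in M$ and $t>0$ with $2bC_4\sqrt t\le1$. For large $\rho$, the right side is at least $1-2b\rho$ on $B_0(q,\rho)$. So Theorem~\ref{thm:local}(B) applies at $q$ on $[0,t]$ with $\b=2b\rho-1$. Letting $\rho\to\infty$ gives $\tilde g(t)=g(t)$ at $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shi}]
The metrics $g(T)$ and $g_0$ are uniformly equivalent. So the two assumptions imply (a) and (b) of Theorem~\ref{thm:main} respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (1). Fix $p\in M$ and $y\in\hat M$. By Lemma~\ref{lma:dist}, applied on $[s,T]$, there is $L$ with $d_{\hat g(s)}(\Phi(p),y)<L$ for all $s>0$. The closure of $B_{g(0)}(p,2L)$ is compact. So for small $s$, the image of this ball under $\Phi$ contains $B_{\hat g(s)}(\Phi(p),L)$. Hence $\Phi$ is onto. The flow $\Phi^*\hat g(t)$ extends smoothly to $t=0$, and Theorem~\ref{thm:main}(a) gives (2).

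Now assume $\int_0^1\sqrt K=\infty$. We disprove (2) for $n=2$. Products with $\mathbb R^{n-2}$ give the other dimensions.

\smallskip
\emph{The initial metric.} The function $k(t)=1/(tK(t))$ is non-decreasing. It tends to $0$ as $t\to0$, since otherwise $K=O(t^{-1})$. Let $C_0$ be the universal constant in \eqref{eq:Rj} below. By mollifying, choose a smooth non-decreasing $q:(0,\infty)\to(0,1]$ such that $q(\mu)=1$ for $\mu\ge1$, and
\[
4C_0k(4\mu)\le q(\mu)\le4C_0k(8\mu)\quad\text{for small }\mu .
\]
Put $\psi_0(\mu)=\int_0^\mu q\le\mu$. For small $t$ and $\mu$,
\begin{equation}\label{eq:psi0}
\psi_0(t/2)\ge\frac t4\,q(t/4)\ge\frac{C_0}{K(t)},\qquad\psi_0(\mu)\le\mu q(\mu)\le\frac{C_0}{2K(8\mu)} .
\end{equation}
On $M=(0,\infty)\times S^1$ let $g_0=\psi_0^{-1}d\mu^2+\psi_0\,d\theta^2$. It is a flat cone for $\mu\ge1$, and it is complete because $\int_0\psi_0^{-1/2}d\mu=\infty$. Its scalar curvature is $-\psi_0''\le0$. By \cite[Theorem 1.1]{Top1}, a surface with curvature bounded above has a short-time Ricci flow which is complete for $t>0$ and has curvature bounded above. Since also $R\ge-2/t$, this flow $g(t)$ from $g_0$ has $\sup t|\Rm|<\infty$.

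Put $ds=d\mu/\psi_0$ and $z=e^{s+i\theta}$. This identifies $M$ with $\mathbb C\setminus\{0\}$, and $g_0=e^{f_0}|dz|^2$ with $\partial_sf_0=\psi_0'-2\in(-2,-1]$. We construct a second flow on $\hat M=\mathbb C$.

\smallskip
\emph{Approximation.} Choose a smooth $\xi$ with $0\le\xi'\le1$, such that $\xi(x)=x$ for $x\le0$ and $\xi$ is constant for $x\ge1$. Then $\exp(j+\xi(f_0-j))|dz|^2$ is a smooth complete metric on $\mathbb C$ with bounded curvature. Let $g_j(t)=e^{f_j}|dz|^2$, $j\ge1$, be its maximal bounded curvature Ricci flow. It is rotationally symmetric.

Let $2\pi\mu$ now denote the $g_j(t)$-area of a disc centred at $0$. Regard $\psi_j=|z|^2e^{f_j}$ as a function of $(\mu,t)$. Then $\psi_j'=2+\partial_sf_j$ and $R=-\psi_j''$. At fixed $z$ we have $\partial_t\mu=\psi_j'-2$. So at fixed $\mu$,
\begin{equation}\label{eq:prof}
\partial_t\psi_j=\psi_j\psi_j''-(\psi_j')^2+2\psi_j' .
\end{equation}
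By construction $\psi_j(\cdot,0)$ is increasing. Also $g_j(0)\le g_0$, with equality outside a disc whose $g_0$-area tends to $0$. So for each $\mu_1>0$ we have $\psi_j(\cdot,0)\ge\psi_0$ on $[\mu_1,\infty)$ for large $j$.

\smallskip
\emph{The curvature bound.} Fix a time $t_0>0$, and $a>0$ with $a^2\le\psi_j(t_0,0)$. On $\{\mu\ge t_0-t,\ 0\le t<t_0\}$ consider the cigar-shaped barrier
\[
\underline\psi=a^2(1-E),\qquad E=\exp\Big(-\frac{\mu+t-t_0}{2a^2}\Big).
\]
For $\underline\psi$ the two sides of \eqref{eq:prof} are $E/2$ and $3E/4$, so it is a strict subsolution. We have $\underline\psi<\psi_j$ at $t=0$ and on $\mu=t_0-t$. The same holds for large $\mu$, since $g_j(t)$ is uniformly equivalent to $g_j(0)$ for $t\le t_0$. So there is no first point of contact, and
\begin{equation}\label{eq:low}
\psi_j(\mu,t_0)\ge a^2\big(1-e^{-\mu/2a^2}\big)\ge\tfrac14\min\{\mu,a^2\}.
\end{equation}
Thus at time $t_0$ the circle at distance $r$ from $0$ has length at least $\frac\pi4\min\{r,a\}$. Hence every ball of radius $a$ has area at least $a^2/C$.

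Given $t$, take $a^2=\min\{\psi_j(t/2,0),\psi_0(t/2)\}\le t/2$. At all times in $[t/2,t]$ we have the area bound just proved, and $\Ric\ge-a^{-2}$ by Lemma~\ref{lma:heat}. We use \cite[Lemma 2.1]{ST2}: a complete three-dimensional Ricci flow with $\Ric\ge-1$, whose initial unit balls have volume at least $v_0$, has $|\Rm|\le C(v_0)/t$ for $t\le\hat T(v_0)\le1$. Apply this at scale $a$ to the product of $g_j$ with $\mathbb R$, starting at time $t-\hat Ta^2$. We get a universal $C_0$ with
\begin{equation}\label{eq:Rj}
|R(g_j(t))|\le C_0a^{-2}.
\end{equation}
So the flows exist on $[0,1]$. For each $t_1>0$ and large $j$, we have $|R(g_j(t))|\le C_0/\psi_0(t/2)$ on $[t_1,1]$. By \eqref{eq:psi0}, this bound is at most $K(t)$ for small $t$.

\smallskip
\emph{The limit.} Fix $r_1>0$. The metric $g_0$ has bounded geometry on $\{|z|\ge r_1/2\}$. Perelman's pseudolocality \cite{Per,CTY} and Lemma~\ref{lma:chen} bound the curvature of $g_j$ on $\{|z|\ge r_1\}$ for a short time, uniformly for large $j$. With \eqref{eq:Rj}, this bounds $f_j-f_0$ on $\{|z|\ge r_1\}\times[0,1]$. The equation is $\partial_tf_j=e^{-f_j}\Delta_{\mathbb C}f_j$. So all derivatives of $f_j$ are locally uniformly bounded on $(\mathbb C\setminus\{0\})\times[0,1]$.

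In particular $\partial_t\mu=\partial_sf_j$ is bounded on $|z|=1$, so $\mu$ is bounded on the unit disc. There, for $t\ge t_1$,
\[
|\partial_\mu f_j|=\frac{|\psi_j'-2|}{\psi_j}\le\frac{\mu\sup|R|}{\psi_j}
\]
is bounded, by \eqref{eq:low} and \eqref{eq:Rj}. So $f_j$ is uniformly bounded on the unit disc for $t\in[t_1,1]$.

Hence a subsequence of the $g_j$ converges locally smoothly to a complete Ricci flow $\hat g(t)$ on $\mathbb C\times(0,1]$. It has $(M,g_0)$ as initial condition, and $R(\hat g(t))\le K(t)$ for small $t$. The inclusion $\mathbb C\setminus\{0\}\to\mathbb C$ is not onto, so (2) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).

\bibitem{BZ} R. Bamler and Q. S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017); Part II, arXiv:1506.03154.

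\bibitem{CTY} A. Chau, L.-F. Tam and C. Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011).

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992).

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

\bibitem{ChZh} L. Cheng and Y. Zhang, \emph{Pseudolocality and uniqueness of Ricci flow on almost Euclidean noncompact manifolds}, arXiv:2112.07818.

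\bibitem{Flo} L. Flower, \emph{On the uniqueness of Ricci flows from certain Alexandrov spaces}, arXiv:2610.03129.

\bibitem{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem{Ham} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem{Ham2} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).

\bibitem{Hoc} R. Hochard, \emph{Th\'eor\`emes d'existence en temps court du flot de Ricci pour des vari\'et\'es non-compl\`etes, non-\'effondr\'ees, \`a courbure minor\'ee}, thesis, Universit\'e de Bordeaux, 2019.

\bibitem{HKRX} H. Huang, L. Kong, X. Rong and S. Xu, \emph{Collapsed manifolds with Ricci bounded covering geometry}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{HP1} Shaochuang Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

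\bibitem{HP2} Shaochuang Huang and Z. Peng, \emph{Local entropy and pseudolocality for complete Ricci flows}, arXiv:2612.05623.

\bibitem{Hua} Shaosai Huang, \emph{Notes on Ricci flows with collapsing initial data (I): Distance distortion}, arXiv:1808.07394.

\bibitem{Kot1} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. 22 (2014).

\bibitem{Kot2} B. Kotschwar, \emph{Short-time persistence of bounded curvature under the Ricci flow}, Math. Res. Lett. 24 (2017).

\bibitem{Lee} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem{ST1} M. Simon and P. Topping, \emph{Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol. 25 (2021).

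\bibitem{ST2} M. Simon and P. Topping, \emph{Local control on the geometry in 3D Ricci flow}, J. Differential Geom. 122 (2022).

\bibitem{Top1} P. Topping, \emph{Ricci flow compactness via pseudolocality, and flows with incomplete initial metrics}, J. Eur. Math. Soc. 12 (2010).

\bibitem{Top2} P. Topping, \emph{Uniqueness and nonuniqueness for Ricci flow on surfaces: reverse cusp singularities}, Int. Math. Res. Not. (2012).

\bibitem{Top3} P. Topping, \emph{Uniqueness of instantaneously complete Ricci flows}, Geom. Topol. 19 (2015).

\bibitem{TY} P. Topping and H. Yin, \emph{Rate of curvature decay for the contracting cusp Ricci flow}, arXiv:1606.07877.

\bibitem{Ye} R. Ye, \emph{On the $l$-function and the reduced volume of Perelman I, II}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{DD} \emph{Distance distortion, heat kernel estimates and backward pseudolocality for complete Ricci flows with bounded scalar curvature}, preprint, arXiv:2612.34941.

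\end{thebibliography}

\end{document}
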